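\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}

\begin{document}

\title[Explicit stability of HLS inequalities without flows]{Explicit stability of
Hardy--Littlewood--Sobolev inequalities without rearrangements or flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Lu and Tang on the stability of the
Hardy--Littlewood--Sobolev (HLS) inequality with an explicit lower bound. It covers all
$0<s<\frac n2$ and gives a larger constant. The known proofs pass from local to global
stability by deforming a nonnegative function towards the extremals, and treat changes of
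sign separately. We replace all of this by one perturbation: an almost maximizer of the HLS
quotient among functions far from the extremals is multiplied by $1\pm tx_j$ on the sphere.
This is the second variation used by Frank and Lieb to classify the extremals. As an
application, we recover the explicit stability of the fractional Sobolev inequalities.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof of the stability of the
Hardy--Littlewood--Sobolev (HLS) inequality with an explicit constant. Throughout,
functions are real valued, $n\ge1$, $0<s<\frac n2$, and
\[
p=\frac{2n}{n+2s},\qquad q=\frac{2n}{n-2s},\qquad
\theta=\frac{n-2s}{n+2s}=p-1=\frac1{q-1}.
\]

The sharp HLS inequality, due to Lieb \cite{Lieb}, reads
\begin{equation}\label{HLS}
S_{n,s}^{-1}\|(-\Delta)^{-s/2}g\|_2^2\le\|g\|_p^2,\qquad
S_{n,s}^{-1}=\frac{\Gamma(\frac{n+2s}2)}{\Gamma(\frac{n-2s}2)}\,|\Sn|^{2s/n},
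\end{equation}
for $g\in L^p(\R^n)$. Equality holds exactly on
\[
M_{HLS}=\big\{c\,(b^2+|z-z_0|^2)^{-\frac{n+2s}2}:\ c\in\R,\ b>0,\ z_0\in\R^n\big\}.
\]
Its dual is the Sobolev inequality $\|f\|_q^2\le S_{n,s}\|(-\Delta)^{s/2}f\|_2^2$ on
$\dot H^s(\R^n)$, whose extremals form the set $M_s=(-\Delta)^{-s}M_{HLS}$. Other proofs of
\eqref{HLS} were found by Carlen and Loss \cite{CaLo}, using competing symmetries, and by
Frank and Lieb \cite{FL}, using a second variation.

Brezis and Lieb \cite{BrLi} asked whether the Sobolev deficit controls the distance to the
extremals. Bianchi and Egnell \cite{BiEg} proved this for $s=1$, and Chen, Frank and Weth
\cite{CFW} for all $s$. Carlen \cite{Car} transferred the result to \eqref{HLS} by duality.
These proofs rest on compactness and give no value for the constant. The first explicit
constant, for $s=1$, is due to Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}.
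Chen, Lu and Tang \cite{CLT1} then obtained one for the HLS inequality of every order, and
later found the optimal dependence on the dimension \cite{CLT2,CLT3}.

In \cite{DEFFL,CLT1,CLT2,CLT3}, a nonnegative function is carried into a neighborhood of the
extremals by competing symmetries and continuous Steiner symmetrization. For first order
inequalities, the same role is played by the Yamabe flow in work of Chen, Lu, Tang and Wang
\cite{CLTW}, and by paths of polarizations in work of Zhou and Zou \cite{ZZ}. Each of these
arguments needs a monotone deformation that is known to approach the extremals, and an
additional step for functions that change sign. The proof below needs neither.

To state the result, let $[q]$ be the integer part of $q$. Put $\varepsilon_q=0$ if $q$ is
an integer and $\varepsilon_q=1$ otherwise. For $0<\delta<1$ set, as in \cite{CLT1},
$l(\delta)=\sqrt{\delta/(1-\delta)}$ and
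\begin{equation}\label{m}
m(\delta)=\frac{4s}{n+2s+2}-\frac2q\sum_{k=3}^{[q]}\binom qk l(\delta)^{k-2}
-\frac{2\varepsilon_q}{q}\,l(\delta)^{q-2}.
\end{equation}
Then $m(\delta)\le m(0+)=\frac{4s}{n+2s+2}<1$, and therefore
\[
\kappa:=\sup_{0<\delta<1}\delta\,m(\delta)\in(0,1).
\]
The constant used in \cite{CLT1} is
\begin{equation}\label{K}
K_{n,s}=\sup_{0<\delta<1/2}\frac{\delta\theta}{2}\min\{\theta\,m(2\delta),1\}
=\frac{\theta^2\kappa}{4},
\end{equation}
where the supremum runs over those $\delta$ for which $m(2\delta)$ is defined.

\begin{theorem}\label{thm1}
Let $0<s<\frac n2$. For every $g\in L^p(\R^n)$,
\[
\|g\|_p^2-S_{n,s}^{-1}\|(-\Delta)^{-s/2}g\|_2^2\ \ge\
\frac{\theta\kappa}{1+\kappa}\,\inf_{h\in M_{HLS}}\|g-h\|_p^2 .
\]
\end{theorem}

\begin{remark}
By \eqref{K} and $\kappa<1$,
\[
\frac{\theta\kappa}{1+\kappa}\ \ge\ \frac{2K_{n,s}}{\theta}\ \ge\
\frac4\theta\cdot\frac12\min\big\{K_{n,s},\,2^{\frac{n+2s}n}-2,\,1\big\}.
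\]
Hence Theorem \ref{thm1} contains the main theorem of \cite{CLT1} (Theorem 1.1 there) for all
$n$ and $s$, and improves its constant by a factor of at least $4/\theta$. We do not claim
the optimal order as $n\to\infty$, which is obtained in \cite{CLT2,CLT3} from finer local
estimates.
\end{remark}

We now outline the proof and indicate where its ingredients come from. We work on the sphere
and, as in \cite{CLT3}, first measure the distance to the extremals in the Hilbert norm
defined by the HLS integral.

\smallskip
{\bf Step 1.} Near the extremals, a Taylor expansion and the spectral gap give stability with
constant $m(\delta)$. This is the computation of \cite{DEFFL,CLT1}, arranged so that no sign
condition is needed.

\smallskip
{\bf Step 2.} Far from the extremals, and after centering, multiplication by one of the
functions $1\pm tx_j$ raises the HLS quotient by an amount of order $t^2$. An almost
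maximizer of the quotient on the far region is therefore pushed out of that region by an
arbitrarily small perturbation. It lands where Step 1 applies, and this bounds the supremum
over the whole far region.

The centering is due to Hersch \cite{Her}. The test functions and the spectral inequality
behind the gain are due to Frank and Lieb \cite{FL}, who apply them to an exact maximizer;
see also Case \cite{Case} for local extremizers. What is new here, to our knowledge, is their
use on \emph{almost} maximizers of a \emph{constrained} problem, as a way to pass from local
to global stability. No maximizer has to exist, so no compactness is needed.

\smallskip
{\bf Step 3.} The uniform convexity of $L^p$ converts the Hilbert distance into the $L^p$
distance. The use of convexity in this context goes back to Carlen \cite{Car}.

\smallskip
The duality argument of \cite{Car,CLT1} then gives the following result. It contains
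\cite[Theorem 1.2]{CLT1}, since $\kappa/(1+\kappa)\ge2K_{n,s}$.

\begin{theorem}\label{thm2}
Let $0<s<\frac n2$. For every $f\in\dot H^s(\R^n)$,
\[
S_{n,s}\|(-\Delta)^{s/2}f\|_2^2-\|f\|_q^2\ \ge\
\frac{\kappa}{1+\kappa}\,S_{n,s}\inf_{U\in M_s}\|(-\Delta)^{s/2}(f-U)\|_2^2 .
\]
\end{theorem}

Section 2 collects the classical facts that we quote and two elementary lemmas. The three
steps are carried out in Section 3, and Theorem \ref{thm2} is deduced in Section 4.

\section{Preliminaries}

In this section we move the problem to the sphere $\Sn\subset\R^{n+1}$. In Sections 2 and 3,
integrals and $L^r$ norms refer to the uniform probability measure on $\Sn$. Define
\[
Pg(x)=c_{n,s}\int\frac{g(y)}{|x-y|^{n-2s}}\,dy,\qquad
\langle g,h\rangle_P=\int g\,Ph,\qquad \|g\|_P^2=\langle g,g\rangle_P,
\]
where $c_{n,s}$ is chosen so that $P1=1$. For $\xi\in\R^{n+1}$ with $|\xi|<1$, the map
\[
\Phi_\xi(x)=\frac{1-|\xi|^2}{|x-\xi|^2}\,(x-\xi)-\xi
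\]
is a M\"obius transformation of $\Sn$ with Jacobian $h_\xi^p$, where
\[
h_\xi(x)=\Big(\frac{1-|\xi|^2}{|x-\xi|^2}\Big)^{\frac{n+2s}2}.
\]
We quote three classical results.

\smallskip
{\bf (A)} \emph{The sharp HLS inequality on the sphere} (\cite{Lieb}, \cite[Chapter 4]{LL}).
Stereographic projection induces an isometry of $L^p(\R^n)$ onto $L^p(\Sn)$. It turns the left
side of \eqref{HLS} into $\|g\|_P^2$, and $M_{HLS}$ into $M=\{ch_\xi:c\in\R,\ |\xi|<1\}$.
Thus $\|g\|_P\le\|g\|_p$, with equality exactly on $M$. If $\Phi$ is a M\"obius transformation
with Jacobian $J_\Phi$, then $g\mapsto J_\Phi^{1/p}\,g\circ\Phi$ preserves $\|\cdot\|_p$,
$\|\cdot\|_P$ and $M$. We call $J_\Phi^{1/p}\,g\circ\Phi$ a \emph{conformal image} of $g$.

\smallskip
{\bf (B)} \emph{The Funk--Hecke formula} (\cite{Be}, \cite[Section 4]{FL}). An operator whose
kernel is an integrable function of $x\cdot y$ acts as a scalar on the spherical harmonics of
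each degree $k$. For $P$ this scalar is $\lambda_k$, where
\begin{equation}\label{eig}
\lambda_0=1,\qquad \frac{\lambda_{k+1}}{\lambda_k}=\frac{n-2s+2k}{n+2s+2k}.
\end{equation}

\smallskip
{\bf (C)} \emph{Uniform convexity} (\cite{BCL}). For $1<p\le2$ and $u,w\in L^p$,
\[
\tfrac12\big(\|u+w\|_p^2+\|u-w\|_p^2\big)\ge\|u\|_p^2+(p-1)\|w\|_p^2 .
\]

\smallskip
Let $g_k$ denote the component of degree $k$ of $g\in L^p$. By (A), (B) and the density of
polynomials, $\|g\|_P^2=\sum_k\lambda_k\|g_k\|_2^2$, so $\|\cdot\|_P$ is a norm. Since
$\int u\,Pg\le\|u\|_P\|g\|_P\le\|u\|_p\|g\|_P$ for all $u\in L^p$, we have
\begin{equation}\label{dual}
\|Pg\|_q\le\|g\|_P\le\|g\|_p .
\end{equation}
We write
\[
D(g)=\|g\|_p^2-\|g\|_P^2,\qquad Q(g)=\frac{\|g\|_P^2}{\|g\|_p^2},\qquad
d(g)=\inf_{h\in M}\|g-h\|_P .
\]
These quantities do not change when $g$ is replaced by a conformal image. Moreover,
$d(g)\le\|g\|_P$, and $d$ is $1$-Lipschitz on $L^p$.

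We need two standard normalizations. The second is Hersch's \cite{Her}.

\begin{lemma}\label{normal}
Let $g\in L^p(\Sn)$.
\begin{enumerate}
\item[(a)] Some conformal image of $g$ has the form $a+r$, with $a\in\R$, $r_0=r_1=0$ and
$\|r\|_P=d(g)$.
\item[(b)] Some conformal image $u$ of $g$ is \emph{centered}, that is, $\int x\,|u|^p=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\varphi(\xi)=\int h_\xi\,Pg$. As $\|h_\xi\|_P=1$, we have
$d(g)^2=\|g\|_P^2-\sup\varphi^2$. When $\xi$ tends to a point of $\Sn$, the functions $h_\xi$
stay bounded in $L^p$ and tend to $0$ almost everywhere, hence weakly. So $\varphi(\xi)\to0$,
and the supremum is attained. Each $h_\xi$ is a conformal image of $h_0=1$. After passing to a
conformal image of $g$, we may therefore assume that the supremum is attained at $\xi=0$.
Then $a=\varphi(0)=\int g$ and $r=g-a$ satisfy $r_0=0$ and $\|r\|_P=d(g)$. Finally,
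$0=\nabla\varphi(0)=(n+2s)\lambda_1\int x\,g$, so $r_1=0$.

(b) We may assume $\|g\|_p=1$. If $\xi\to\xi_0\in\Sn$, then $\Phi_\xi(x)\to-\xi_0$ for
$x\ne\xi_0$. Thus $F(\xi)=\int\Phi_\xi\,|g|^p$ extends continuously to the closed unit ball,
with $F(\xi)=-\xi$ on the boundary. By Brouwer's theorem, $F(\xi)=0$ for some $|\xi|<1$. The
conformal image $u$ of $g$ under $\Phi_\xi^{-1}$ satisfies $\int x\,|u|^p=F(\xi)=0$.
\end{proof}

The next inequality appears in \cite{CLT1} in a version for $y\ge-1$.

\begin{lemma}\label{taylor}
For all $y\in\R$,
\[
|1+y|^q\le1+qy+\sum_{k=2}^{[q]}\binom qk|y|^k+\varepsilon_q|y|^q .
\]
\end{lemma}

\begin{proof}
The quantity $|1+y|^q-1-qy=q(q-1)y^2\int_0^1(1-\tau)|1+\tau y|^{q-2}\,d\tau$ does not decrease
when $y$ is replaced by $|y|$, so we may assume $y\ge0$. For integer $q$ the claim is the
binomial theorem. Otherwise let $\alpha=q-[q]\in(0,1)$. The two sides have the same
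derivatives of order less than $[q]$ at $0$. Their derivatives of order $[q]$ are the same
positive multiple of $(1+y)^\alpha$ and of $1+y^\alpha$, and $(1+y)^\alpha\le1+y^\alpha$.
\end{proof}

\section{Stability of the HLS inequality}

In this section we prove Theorem \ref{thm1}. Each subsection contains one of the three steps.

\subsection{Local stability}

\begin{lemma}\label{local}
Let $0<\delta<1$ and $g\in L^p(\Sn)$. If $d(g)^2\le\delta\|g\|_P^2$, then
$D(g)\ge m(\delta)\,d(g)^2$.
\end{lemma}

\begin{proof}
Let $g\neq0$. By Lemma \ref{normal}(a) we may assume $g=a+r$, with $r_0=r_1=0$ and
$\rho:=\|r\|_P=d(g)$. The hypothesis $\rho^2\le\delta(a^2+\rho^2)$ forces $a\ne0$. By
homogeneity we take $a=1$, and then $\rho\le l(\delta)$.

Put $v=Pr$. By \eqref{eig} and \eqref{dual},
\[
\int v=0,\qquad \int v^2\le\lambda_2\rho^2,\qquad \int|v|^k\le\rho^k\quad(1\le k\le q).
\]
Also $(q-1)\lambda_2=\lambda_2/\lambda_1=1-\frac{4s}{n+2s+2}$. We integrate Lemma \ref{taylor}
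and use $z^{2/q}\le1+\frac2q(z-1)$ for $z\ge0$. In view of \eqref{m}, this gives
\[
\|1+v\|_q^2\le1+(q-1)\lambda_2\rho^2+\frac2q\sum_{k=3}^{[q]}\binom qk\rho^k
+\frac{2\varepsilon_q}q\rho^q\le1+\big(1-m(\delta)\big)\rho^2 .
\]
By H\"older's inequality, $2\|g\|_P^2=2\int g\,Pg\le\|g\|_p^2+\|Pg\|_q^2$. Hence
\[
D(g)\ge\|g\|_P^2-\|Pg\|_q^2=1+\rho^2-\|1+v\|_q^2\ge m(\delta)\rho^2 .\qedhere
\]
\end{proof}

\subsection{From local to global stability}

We first show that a small perturbation raises the quotient $Q$ of any function far from $M$.
The computation is that of Frank and Lieb \cite{FL}, with the remainder kept.

\begin{lemma}\label{gain}
There are $c,C>0$, depending only on $n$ and $s$, with the following property. If $g$ is
centered, $\|g\|_p=1$ and $0<t\le\frac12$, then one of the $2(n+1)$ functions
$\tilde g=(1\pm tx_j)g$ satisfies
\[
Q(\tilde g)\ge Q(g)+c\,t^2d(g)^2-Ct^3 .
\]
\end{lemma}

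\begin{proof}
Let $\beta=\lambda_2/\lambda_1-\theta>0$. We claim that
\begin{equation}\label{FL}
\sum_{j=1}^{n+1}\|x_jg\|_P^2\ \ge\ \theta\|g\|_P^2+\beta\,d(g)^2 .
\end{equation}
By density, it suffices to prove this for polynomials $g$. The left side is the quadratic form
of the kernel $c_{n,s}\,x\cdot y\,|x-y|^{2s-n}$, so by (B) it equals
$\sum_k\sum_j\|x_jg_k\|_P^2$. Now $x_jg_k$ is a polynomial of degree at most $k+1$, the
eigenvalues decrease, and $\sum_jx_j^2=1$. Therefore
\[
\sum_j\|x_jg_k\|_P^2\ge\lambda_{k+1}\sum_j\|x_jg_k\|_2^2=\lambda_{k+1}\|g_k\|_2^2
=\frac{\lambda_{k+1}}{\lambda_k}\|g_k\|_P^2 .
\]
By \eqref{eig}, the ratio $\lambda_{k+1}/\lambda_k$ equals $\theta$ for $k=0$ and is at least
$\theta+\beta$ for $k\ge1$. Since $\|g-g_0\|_P\ge d(g)$, summing over $k$ proves \eqref{FL}.

Write $\mathbb E$ for the average over the $2(n+1)$ choices of $\tilde g$. The terms linear in
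$t$ cancel, so \eqref{FL} gives
\[
\mathbb E\|\tilde g\|_P^2=\|g\|_P^2+\frac{t^2}{n+1}\sum_j\|x_jg\|_P^2
\ge\Big(1+\frac{\theta t^2}{n+1}\Big)Q(g)+\frac{\beta t^2}{n+1}\,d(g)^2 .
\]
Next we expand $(1\pm tx_j)^p$ and integrate against the probability density $|g|^p$, whose
first moments vanish. We obtain
$\|\tilde g\|_p^p=1+\frac p2\theta t^2\int x_j^2|g|^p+O(t^3)$, where the error is uniform in
$g$ because $|tx_j|\le\frac12$. Raising this to the power $2/p$ and averaging yields
\[
\mathbb E\|\tilde g\|_p^2=1+\frac{\theta t^2}{n+1}+O(t^3).
\]
Some $\tilde g$ satisfies $Q(\tilde g)\ge\mathbb E\|\tilde g\|_P^2/\mathbb E\|\tilde g\|_p^2$.
Since $Q(g)\le1$ and $d(g)\le1$, the lemma follows with $c=\beta/(n+1)$.
\end{proof}

The next lemma is the heart of the proof. The constants $c$ and $C$ disappear in the limit
$t\to0$, so their size does not matter.

\begin{lemma}\label{global}
For every $g\in L^p(\Sn)$ we have $D(g)\ge\kappa\,d(g)^2$.
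\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ with $m(\delta)>0$. It suffices to show that
$D(g)\ge\delta\,m(\delta)\,d(g)^2$. By Lemma \ref{local}, we only have to consider $g$ in
\[
\mathcal F=\big\{g\in L^p\setminus\{0\}:\ d(g)^2>\delta\|g\|_P^2\big\}.
\]
We may assume that $\mathcal F$ is nonempty. Let $\Lambda=\sup_{\mathcal F}Q\in(0,1]$.

For small $t>0$ choose $u_t\in\mathcal F$ with $Q(u_t)\ge\Lambda-t^3$. Both $\mathcal F$ and
$Q$ are invariant under scalar multiples and conformal images. By Lemma \ref{normal}(b) we may
thus take $u_t$ centered, with $\|u_t\|_p=1$. Then
\begin{equation}\label{limits}
\Lambda-t^3\le\|u_t\|_P^2\le\Lambda,\qquad d(u_t)^2\ge\delta(\Lambda-t^3).
\end{equation}
Lemma \ref{gain} provides $\tilde u_t$ with $\|\tilde u_t-u_t\|_p\le t$ and
\[
Q(\tilde u_t)\ge\Lambda-t^3+c\,t^2\delta(\Lambda-t^3)-Ct^3>\Lambda
\]
for all small $t$. By the definition of $\Lambda$, the function $\tilde u_t$ is not in
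$\mathcal F$. Hence Lemma \ref{local} applies to it:
\[
\|\tilde u_t\|_p^2-\|\tilde u_t\|_P^2\ge m(\delta)\,d(\tilde u_t)^2 .
\]
The quantities $\|\cdot\|_p$, $\|\cdot\|_P$ and $d$ differ by at most $t$ at $u_t$ and
$\tilde u_t$. Letting $t\to0$ and using \eqref{limits}, we find
\[
1-\Lambda\ge\delta\,m(\delta)\,\Lambda .
\]
Consequently every $g\in\mathcal F$ satisfies
\[
D(g)\ge(\Lambda^{-1}-1)\|g\|_P^2\ge\delta\,m(\delta)\|g\|_P^2
\ge\delta\,m(\delta)\,d(g)^2 .\qedhere
\]
\end{proof}

\subsection{Stability in the $L^p$ distance}

\begin{proof}[Proof of Theorem \ref{thm1}]
By (A) we may work on the sphere. By Lemma \ref{normal}(a) we may assume that $g=a+r$, with
$\int r=0$ and $\|r\|_P=d(g)$. We use the following known consequence of (C) (see \cite{RX}):
\begin{equation}\label{convex}
\|a+r\|_p^2\ge a^2+\theta\|r\|_p^2 .
\end{equation}
To verify it, let $\psi(\tau)=\|a+\tau r\|_p^2-\theta\tau^2\|r\|_p^2$. By (C), this continuous
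function is midpoint convex, hence convex. Jensen's inequality gives
$\|a+\tau r\|_p\ge|a|$. So for $0<\tau<1$,
\[
\psi(1)-\psi(0)\ge\frac{\psi(\tau)-\psi(0)}{\tau}\ge-\theta\tau\|r\|_p^2 ,
\]
and \eqref{convex} follows as $\tau\to0$.

Since $\|g\|_P^2=a^2+d(g)^2$, inequality \eqref{convex} and Lemma \ref{global} give
\[
\theta\inf_{h\in M}\|g-h\|_p^2\le\theta\|r\|_p^2\le D(g)+d(g)^2
\le\Big(1+\frac1\kappa\Big)D(g).
\]
This proves Theorem \ref{thm1}.
\end{proof}

\section{From HLS stability to Sobolev stability}

In this section we return to $\R^n$ and prove Theorem \ref{thm2} by the duality argument of
\cite{Car,CLT1}. Let $0\ne f\in\dot H^s(\R^n)$ and $g=\|f\|_q^{2-q}|f|^{q-2}f$, so that
$\|g\|_p^2=\|f\|_q^2=\int fg$. Put
\[
u=S_{n,s}^{1/2}(-\Delta)^{s/2}f,\qquad w=S_{n,s}^{-1/2}(-\Delta)^{-s/2}g .
\]
Since $\int uw=\int fg$, completing the square gives
\[
\|u\|_2^2-\|f\|_q^2=\|u-w\|_2^2+\big(\|g\|_p^2-\|w\|_2^2\big).
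\]
By (A) and Lemmas \ref{normal}(a) and \ref{global}, there is $h\in M_{HLS}$ such that the last
bracket is at least $\kappa\|w-w_h\|_2^2$, where $w_h=S_{n,s}^{-1/2}(-\Delta)^{-s/2}h$. The
inequality $A^2+\kappa B^2\ge\frac{\kappa}{1+\kappa}(A+B)^2$ and the triangle inequality now
yield
\[
\|u\|_2^2-\|f\|_q^2\ge\frac{\kappa}{1+\kappa}\|u-w_h\|_2^2
=\frac{\kappa}{1+\kappa}\,S_{n,s}\|(-\Delta)^{s/2}(f-U)\|_2^2 ,
\]
where $U=S_{n,s}^{-1}(-\Delta)^{-s}h\in M_s$. This proves Theorem \ref{thm2}. \qed

\end{document}
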